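\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}{\underline\lambda}
\newcommand{\ol}{\overline\lambda}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LS}{\mathrm{LS}}

\title{\bf Log-Sobolev Inequality for Mild Solutions of SPDEs with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

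\begin{document}
\maketitle

\begin{abstract}
Poincar\'e and Talagrand inequalities are known for semi-linear SPDEs with bounded Lipschitz multiplicative noise. We address the question of whether the log-Sobolev inequality holds as well. The answer is negative in general, even for two coupled stochastic heat equations whose noise coefficient is a smooth and arbitrarily small perturbation of the identity. For non-degenerate noise the inequality always holds with $\log$ replaced by $\log^\theta$, where $\theta$ is explicit and tends to $1$ with the ellipticity ratio. For stochastic heat equations driven by space-time white noise, the full log-Sobolev inequality is proved under a radial condition on the coefficients.
\end{abstract}

\section{Introduction}

Let $\HH$ be a separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and let $W$ be a cylindrical Brownian motion on $\HH$. We study the equation
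\begin{equation}\label{E}
\mathrm dX_t=\{AX_t+b(X_t)\}\dd t+\sigma(X_t)\dd W_t,
\end{equation}
where $b$ maps $\HH$ into itself and $\sigma$ is a strongly measurable map from $\HH$ to the bounded operators on $\HH$. With $T_t=\e^{tA}$, solutions are understood in the mild sense:
$$X_t=T_tX_0+\int_0^tT_{t-s}b(X_s)\dd s+\int_0^tT_{t-s}\sigma(X_s)\dd W_s .$$
The following conditions are in force throughout.
\begin{enumerate}
\item[\bf(A1)] $-A$ is self-adjoint and has an orthonormal eigenbasis, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ satisfying $\sum_n\lambda_n^{-1}<\infty$.
\item[\bf(A2)] $b$ is bounded and Lipschitz continuous, with Lipschitz constant $L$.
\item[\bf(A3)] Each $\sigma(x)$ is invertible, and $\ul|v|^2\le|\sigma(x)v|^2\le\ol|v|^2$ for all $x,v\in\HH$ and some constants $0<\ul\le\ol$. We put $\kappa=\ol/\ul$.
\item[\bf(A4)] $\|T_t(\sigma(x)-\sigma(y))\|_{HS}^2\le K(t)|x-y|^2$ for all $t>0$ and $x,y\in\HH$, where $K$ is positive and continuous on $(0,\infty)$ and integrable near $0$.
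\end{enumerate}
The difference $\sigma(x)-\sigma(y)$ need not be Hilbert--Schmidt, so multiplicative space-time white noise is included. Under these conditions (\ref{E}) has a unique mild solution $X^x$ for each initial value $x$; see \cite{WZ}. Let $P_tf(x)=\E f(X_t^x)$, and let $P_t(x,\cdot)$ be the law of $X_t^x$. The semigroup has a unique invariant probability measure $\mu$ (see Section 2).

\medskip

Our aim is to decide whether $\nu=\mu$ and $\nu=P_t(x,\cdot)$ satisfy the log-Sobolev inequality
\begin{equation}\label{LSI}
\Ent_\nu(f^2):=\nu\Big(f^2\log\frac{f^2}{\nu(f^2)}\Big)\le C\nu(|\nabla f|^2),\qquad f\in C_b^1(\HH).
\end{equation}
For additive noise and dissipative drift this is classical; see for instance \cite{DDG}. For multiplicative noise two of its consequences are known. The Poincar\'e inequality was proved for $P_t(x,\cdot)$ by Wang and Zhang \cite{WZ}, and for invariant measures of sufficiently dissipative reaction-diffusion equations by Cerrai and Da Prato \cite{CD}. Talagrand's transportation inequality for the stochastic heat equation was proved by Khoshnevisan and Sarantsev \cite{KS} and by Shang and Zhang \cite{SZ}. To our knowledge, (\ref{LSI}) has been neither proved nor disproved for a stochastic heat equation with multiplicative white noise.

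The obstacle is that the Bakry--\'Emery argument \cite{BE} uses the estimate $|\nabla P_tf|\le C(t)P_t|\nabla f|$. For additive noise this follows from a pathwise bound on the derivative of the solution, and for multiplicative noise there is no such bound. Nor is a formula for $\mu$ available. (For finite-dimensional diffusions without an explicit invariant density, see \cite{MW}.)

We start from the idea of \cite{WZ}. There the derivative of the solution is estimated in mean square from the mild formulation, where the noise enters only through the integrable kernel $K$. This gives $|\nabla P_tf|^2\le C(t)P_t|\nabla f|^2$, and interpolation along the semigroup then gives a Poincar\'e inequality and a log-Harnack inequality. We use these two inequalities over a short time adapted to each level set of $f$. This reduces (\ref{LSI}) to a statement about the process conditioned on a rare event, namely that enough of its entropy is spent near the terminal time. We then apply the same mild estimate to the conditioned process.

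To state the result, write $\bar f=f-\nu(f)$. For $\theta\in[0,1]$ we say that $\nu$ satisfies $\LS(\theta)$ if
\begin{equation}\label{LS}
\nu\Big(\bar f^2\log^\theta\Big(\e+\frac{\bar f^2}{\Var_\nu(f)}\Big)\Big)\le C\nu(|\nabla f|^2),\qquad f\in C_b^1(\HH).
\end{equation}
Inequalities of this kind were studied in \cite{LO,W00}. $\LS(0)$ is the Poincar\'e inequality. $\LS(1)$ implies (\ref{LSI}), by Rothaus' lemma $\Ent_\nu(f^2)\le\Ent_\nu(\bar f^2)+2\Var_\nu(f)$; see \cite{R}.

\begin{thm}\label{T1}
Assume {\bf(A1)}--{\bf(A4)}, and let $0\le\theta<\theta_\kappa:=(\sqrt\kappa-\sqrt{\kappa-1})^2$.
\begin{enumerate}
\item[$(1)$] For every $t>0$, $P_t(x,\cdot)$ satisfies $\LS(\theta)$ with a constant independent of $x$.
\item[$(2)$] The invariant measure $\mu$ satisfies $\LS(\theta)$.
\item[$(3)$] For every $\kappa>1$ there is an equation satisfying {\bf(A1)}--{\bf(A4)} with this $\kappa$ whose invariant measure does not satisfy $(\ref{LSI})$.
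\end{enumerate}
\end{thm}

Since $\theta_\kappa\to1$ as $\kappa\to1$, nearly additive noise loses only a small power of the logarithm, and by (3) it may still destroy (\ref{LSI}). No smallness of $L$ or $K$ is required in (2), so the proof also gives the following.

\begin{cor}\label{C1}
Assume {\bf(A1)}--{\bf(A4)}. Then $\mu$ satisfies the Poincar\'e inequality, and there are $C,c>0$ such that $\Var_\mu(P_tf)\le C\e^{-ct}\Var_\mu(f)$ for all $f\in L^2(\mu)$ and $t\ge0$.
\end{cor}

The full log-Sobolev inequality holds for a large class of white noise driven equations (Theorem \ref{T4}). For example, consider on the circle the scalar equation
$$\partial_tu=\Delta u-u+b(u)+\sigma(u)\dot W,$$
where $b,\sigma$ are bounded $C^1$ functions and $\inf\sigma>0$. Then $\mu$ and all $P_t(x,\cdot)$ satisfy (\ref{LSI}) provided that
\begin{equation}\label{scalar}
\sup_z(1+|z|)\big(|b'(z)|+|\sigma'(z)|\big)<\infty,\qquad \sup_z\frac{z\sigma'(z)}{\sigma(z)}<1 .
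\end{equation}
This covers $\sigma(z)=2+\tanh z$, and $\sigma(z)=1+M/(1+z^2)$ for any $M>0$. The example in Theorem \ref{T1}(3) is a system of two such equations, in which $|z||\nabla\sigma(z)|$ is unbounded but grows as slowly as we wish. We do not determine the optimal exponent in Theorem \ref{T1}. We also do not decide whether (\ref{scalar}) can be dropped for a single scalar equation.

Section 2 contains estimates for controlled equations and a criterion for $\LS(\theta)$. In Section 3 we prove Theorem \ref{T1}(1), (2) and Corollary \ref{C1}. Section 4 treats white noise driven equations and contains the proof of Theorem \ref{T1}(3).

\section{Controlled equations and enlargement of sets}

We write $\|\xi\|_2=(\E|\xi|^2)^{1/2}$. The letters $C,c$ denote positive constants which may change from line to line.

Let $v$ be progressively measurable with $\int_s^T\|v_t\|_2^2\dd t<\infty$. A \emph{solution with control $v$} on $[s,T]$ is a mild solution of (\ref{E}) with $b(X_t)$ replaced by $b(X_t)+v_t$. For each square integrable initial value it exists, is unique, and is continuous in mean square. Its \emph{cost} is
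$$J=\frac12\E\int_s^T|\sigma(X_t)^{-1}v_t|^2\dd t,\qquad\text{so that}\qquad 2\ul J\le\int_s^T\|v_t\|_2^2\dd t\le2\ol J.$$
Since $b$ and $\sigma$ are bounded, the mild formulation gives
\begin{equation}\label{mom}
\|X_t\|_2\le\e^{-\lambda_1(t-s)}\|X_s\|_2+C+\int_s^t\e^{-\lambda_1(t-q)}\|v_q\|_2\dd q .
\end{equation}

The first lemma is one half of the variational formula of Bou\'e and Dupuis \cite{BD}.

\begin{lem}\label{L1}
Let $X$ be a controlled solution on $[s,T]$ with cost $J$. For every Borel function $\varphi:\HH\to[0,\infty]$,
$$-\E\log P_{T-s}\e^{-\varphi}(X_s)\le\E\varphi(X_T)+J.$$
\end{lem}

\begin{proof}
Let $h=\sigma(X)^{-1}v$. Suppose first that $\varphi$ and $\int_s^T|h|^2$ are bounded, and put $R=\exp(-\int_s^T\langle h,\mathrm dW\rangle-\frac12\int_s^T|h|^2)$. By Girsanov's theorem and uniqueness,
$$P_{T-s}\e^{-\varphi}(X_s)=\E(R\e^{-\varphi(X_T)}\mid\mathcal F_s).$$
Jensen's inequality gives the assertion. In general, switch the control off when $\int|h|^2$ reaches $n$, let $n\to\infty$, and then use monotone convergence in $\varphi$.
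\end{proof}

The next lemma is the mild estimate of \cite{WZ}, applied to controlled solutions. The singular feedback in (2) is of the type used in the couplings of \cite{ATW,W11}.

\begin{lem}\label{L2}
There is a nondecreasing function $\Lambda:(0,\infty)\to[1,\infty)$ with $\Lambda(0+)=1$ such that the following holds. Let $X$ be a solution with control $v$ on $[s,T]$, and let $r=T-s$.
\begin{enumerate}
\item[$(1)$] The solution $\tilde X$ with zero control and $\tilde X_s=X_s$ satisfies
$$\|X_T-\tilde X_T\|_2^2\le\Lambda(r)^2\,r\int_s^T\|v_t\|_2^2\dd t.$$
\item[$(2)$] For any $a\in[0,1]$ and any square integrable $\mathcal F_s$-measurable $y$, there is a controlled solution $\tilde X$ with $\tilde X_s=y$ and $\tilde X_T=X_T$, whose control satisfies
$$\|\tilde v_t\|_2\le a\|v_t\|_2+\Lambda(r)\Big\{\frac{\|X_s-y\|_2}r+(1-a)\int_s^t\frac{\|v_q\|_2}{T-q}\dd q\Big\},\qquad s\le t<T.$$
\end{enumerate}
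\end{lem}

\begin{proof}
Suppose that $n\ge0$ is locally bounded on $[s,T)$, that $N$ is nondecreasing, and that
\begin{equation}\label{vol}
n(t)\le N(t)+L\int_s^tn(q)\dd q+\Big(\int_s^tK(t-q)n(q)^2\dd q\Big)^{1/2}.
\end{equation}
Multiplying by $\e^{-\beta(t-s)}$ and taking suprema, we obtain $n\le\Lambda(r)N$ with
$$\Lambda(r)=\inf_\beta\ \e^{\beta r}\Big\{1-L\int_0^r\e^{-\beta q}\dd q-\Big(\int_0^rK(q)\e^{-2\beta q}\dd q\Big)^{1/2}\Big\}^{-1}.$$
The infimum is over those $\beta\ge0$ for which the braces are positive. Taking $\beta=0$ shows that $\Lambda(0+)=1$.

(1) By {\bf(A2)} and {\bf(A4)}, (\ref{vol}) holds for $n(t)=\|X_t-\tilde X_t\|_2$ and $N(t)=\int_s^t\|v_q\|_2\dd q$. Now apply the Schwarz inequality.

(2) On $[s,T)$ solve the equation with the feedback control $\tilde v_t=av_t+w_t$, where $w_t=(X_t-\tilde X_t)/(T-t)$. Then
\begin{align*}
w_t=T_{t-s}w_s&+\int_s^tT_{t-q}\frac{(1-a)v_q+b(X_q)-b(\tilde X_q)}{T-q}\dd q\\
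&+\int_s^tT_{t-q}\frac{\sigma(X_q)-\sigma(\tilde X_q)}{T-q}\dd W_q .
\end{align*}
Hence (\ref{vol}) holds for $n(t)=\|w_t\|_2$, with $N(t)$ equal to the braces in (2). This proves the bound on $\tilde v$. By Hardy's inequality $\int_s^T\|\tilde v_t\|_2^2\dd t<\infty$, so $\tilde X$ extends to $[s,T]$. Finally $(T-t)N(t)\to0$ as $t\uparrow T$, so $\tilde X_T=X_T$.
\end{proof}

Taking $v=0$ in Lemma \ref{L2}(2) and using Lemma \ref{L1}, we recover the log-Harnack inequality of \cite{WZ}. In terms of the relative entropy $H$ it reads
\begin{equation}\label{LH}
H\big(P_r(x,\cdot)\,\big|\,P_r(y,\cdot)\big)\le\frac{C_0|x-y|^2}r,\qquad 0<r\le1.
\end{equation}
For a Borel set $B$ the left side is at least $P_r1_B(x)\log(1/P_r1_B(y))-\log2$. Therefore
\begin{equation}\label{LHset}
P_r1_B(x)>\tfrac34\quad\Longrightarrow\quad P_r1_B(y)\ge\exp\Big(-1-\frac{2C_0|x-y|^2}r\Big).
\end{equation}
We also use \cite[Theorem 1.1(4)]{WZ}, whose hypotheses follow from {\bf(A1)}--{\bf(A4)}. It states that for every $r_*>0$ there is $C$ such that
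\begin{equation}\label{PI}
P_rf^2-(P_rf)^2\le Cr\,P_r|\nabla f|^2,\qquad 0<r\le r_*,\ f\in C_b^1(\HH).
\end{equation}

The laws of $X_t^0$, $t\ge0$, are tight. Indeed, the component of $X_t^0$ beyond the $n$-th eigenvector has $\|\cdot\|_2$-norm at most $\|b\|_\infty/\lambda_{n+1}+(\ol\sum_{k>n}\lambda_k^{-1})^{1/2}$. By (\ref{LH}) and Pinsker's inequality $P_t$ is strong Feller, so an invariant probability measure $\mu$ exists. By (\ref{LH}) again, the measures $P_1(x,\cdot)$ are mutually equivalent. Doob's theorem (see \cite{KuS}) then says that $\mu$ is unique and
\begin{equation}\label{Doob}
\lim_{t\to\infty}\|P_t(x,\cdot)-\mu\|_{TV}=0,\qquad x\in\HH.
\end{equation}
The Burkholder inequality gives $\sup_t(\E|X_t^0|^p)^{1/p}\le C\sqrt p$ for $p\ge2$. Hence $\mu(\e^{c|\cdot|^2})<\infty$ for some $c>0$.

\medskip

Let $\alpha\ge1$. We say that a probability measure $\nu$ has property $\mathrm E(\alpha)$ if there are $c,C,\tau_0>0$ such that
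\begin{equation}\label{EA}
-\log\int_\HH\e^{-\dist(y,S)^2/\tau}\,\nu(\mathrm dy)\le(1-c\tau^\alpha)\log\frac1{\nu(S)}+C
\end{equation}
for all $\tau\in(0,\tau_0]$ and all Borel sets $S$ with $\nu(S)>0$. For $\alpha=1$ this is a weak form of the hypercontractivity of Hamilton--Jacobi equations \cite{BGL}. In the next proof, the use of a short time depending on the set follows Ledoux \cite{Le}. The summation over level sets is Maz'ya's method, as used in \cite{BR}.

\begin{prp}\label{P}
If $\mu$ has property $\mathrm E(\alpha)$, then it satisfies $\LS(1/\alpha)$. If the measures $P_s(x,\cdot)$, $s\in[t/2,t]$, have property $\mathrm E(\alpha)$ with common constants, then $P_t(x,\cdot)$ satisfies $\LS(1/\alpha)$, with a constant that depends on $x$ only through those constants.
\end{prp}

\begin{proof}
Put $\theta=1/\alpha$ and $\ve=1/200$. In the first case let $X$ be stationary, with $t$ as large as needed. In the second let $X=X^x$. Let $\nu_s$ be the law of $X_s$, and $\nu=\nu_t$.

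(a) Let $0<\nu(B)\le\frac12$ and $m=\log(1/\nu(B))$. We claim that there is $r=r(B)\le Cm^{-\theta}$, with $r\le t$, such that
\begin{equation}\label{unp}
p:=\nu_{t-r}(S)\le\ve\nu(B),\qquad\text{where } S=\{P_r1_B>\tfrac34\}.
\end{equation}
Suppose that $r$ is small and $p>0$. By Markov's inequality $p\le\frac43\nu(B)\le\e^{-m/2}$. By (\ref{LHset}) and (\ref{EA}),
$$\nu(B)=\nu_{t-r}(P_r1_B)\ge\e^{-1}\int\e^{-2C_0\dist(y,S)^2/r}\,\nu_{t-r}(\mathrm dy)\ge c\,p^{1-cr^\alpha}.$$
Thus $p\le C\nu(B)\e^{-cr^\alpha m}$. So $r=(C_1/m)^\theta$ works for a large constant $C_1$, provided that $m$ exceeds some constant $m_0$.

Now let $m\le m_0$. If $X=X^x$, take $r=t$. Then $P_t1_B(x)\le\frac12$, so $p=0$. In the stationary case $p\le4\int\|P_r(y,\cdot)-\mu\|_{TV}\,\mu(\mathrm dy)$. By (\ref{Doob}) this is at most $\ve\e^{-m_0}$ for a fixed large $r$. This proves the claim. All the times $r(B)$ are bounded by a constant $r_*$.

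(b) Let $f\in C_b^1(\HH)$ be non-constant on the support of $\nu$, with median $M$. For $k\in\mathbb Z$ set
$$B_k=\{f-M>2^k\},\qquad p_k=\nu(B_k)\le\tfrac12,\qquad f_k=\zeta\big(2^{-k}(f-M)\big).$$
Here $\zeta\in C^1(\R;[0,1])$ vanishes on $(-\infty,1]$, equals $1$ on $[2,\infty)$, and satisfies $|\zeta'|\le2$. Let $p_k>0$ and $r=r(B_k)$. If $X_t\in B_{k+1}$ and $P_r1_{B_k}(X_{t-r})\le\frac34$, then $f_k(X_t)-P_rf_k(X_{t-r})\ge\frac14$. So (\ref{unp}) gives
\begin{equation}\label{lev}
p_{k+1}-\ve p_k\le16\,\nu_{t-r}\big(P_rf_k^2-(P_rf_k)^2\big).
\end{equation}
By (\ref{PI}), the right side is at most $C4^{-k}D_k\log^{-\theta}(1/p_k)$, where $D_k=\nu(|\nabla f|^21_{B_k\setminus B_{k+1}})$.

Let $\Psi(p)=p\log^\theta(1/p)$, with $\Psi(0)=0$. If $p_{k+1}\ge2\ve p_k$, the last estimate gives $4^k\Psi(p_{k+1})\le CD_k$. Otherwise $u=p_{k+1}/p_k<1/100$, and
$$\Psi(p_{k+1})\le u\big(1+\log_2(1/u)\big)\Psi(p_k)\le\tfrac18\Psi(p_k).$$
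The sum $\Sigma=\sum_k4^k\Psi(p_k)$ is finite because $f$ is bounded. Hence $\Sigma\le\frac12\Sigma+C\nu(|\nabla f|^2)$, and so $\Sigma\le C\nu(|\nabla f|^2)$.

Put $V=\nu((f-M)^2)$. Since $4^kp_k\le V$, we have $(f-M)^2/V\le4/p_k$ on $B_k\setminus B_{k+1}$. Summing over $k$, and arguing in the same way for $-f$, we obtain
$$\nu\Big((f-M)^2\log^\theta\big(\e+(f-M)^2/V\big)\Big)\le C\nu(|\nabla f|^2).$$
Finally, $|M-\nu(f)|^2\le\Var_\nu(f)$. So $\Var_\nu(f)\le V\le2\Var_\nu(f)$ and $\bar f^2\le2(f-M)^2+2V$, and (\ref{LS}) follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $X$ solve (\ref{E}) on $[0,T]$, in the filtration generated by $X_0$ and $W$. We treat two cases together. In the \emph{finite horizon case}, $X_0=x$ and $T\in[t/2,t]$ for a fixed $t$. In the \emph{stationary case}, $X_0$ has law $\mu$.

Let $\nu$ be the law of $X_T$, let $S$ be a Borel set with $m:=\log(1/\nu(S))<\infty$, and put
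$$\Q=\PP(\,\cdot\mid X_T\in S).$$
The density process of $\Q$ is $D_q=\e^mP_{T-q}1_S(X_q)$. We use F\"ollmer's construction \cite{F,Leh}, which consists of writing $\mathrm dD=D\langle h,\mathrm dW\rangle$ and applying the Girsanov theorem and It\^o's formula. It shows that $W^\Q=W-\int_0^\cdot h$ is a cylindrical Brownian motion under $\Q$, and that
\begin{gather}
m-\log D_0=\int_0^T\langle h,\mathrm dW^\Q\rangle+\frac12\int_0^T|h_q|^2\dd q\qquad\Q\text{-a.s.},\label{Fol}\\
\cE(r):=\frac12\E_\Q\int_{T-r}^T|h_q|^2\dd q=-\E_\Q\log P_r1_S(X_{T-r}).\label{Er}
\end{gather}
Under $\Q$, the process $X$ is a solution with control $v=\sigma(X)h$. From now on norms and costs refer to $\Q$, and all controlled solutions are driven by $W^\Q$.

The law of $X_{T-r}$ under $\Q$ has relative entropy $m-\cE(r)$ with respect to its law under $\PP$. In particular $\cE(r)\le m$. In the stationary case (\ref{Er}) shows that $\cE(r)$ does not depend on $T\ge r$, and the entropy inequality together with $\mu(\e^{c|\cdot|^2})<\infty$ gives
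\begin{equation}\label{X0}
\|X_0\|_2^2\le C(1+m).
\end{equation}

Let $\tilde X$ be any controlled solution on $[T-r,T]$ with $\tilde X_{T-r}=X_{T-r}$, and let $\tilde J$ be its cost. Lemma \ref{L1}, with $\varphi=0$ on $S$ and $\varphi=\infty$ elsewhere, gives
\begin{equation}\label{opt}
\cE(r)\le\tilde J\qquad\text{if }\tilde X_T=X_T .
\end{equation}
Lemma \ref{L1} with $\varphi=\dist(\cdot,S)^2/\tau$, followed by the entropy inequality at time $T-r$, gives
\begin{equation}\label{comp}
-\log\int\e^{-\dist(y,S)^2/\tau}\,\nu(\mathrm dy)\le m-\cE(r)+\tilde J+\frac{\|\tilde X_T-X_T\|_2^2}\tau .
\end{equation}

By (\ref{opt}), the control $v$ cannot become too small near time $T$, since it would then be cheaper to postpone part of the earlier control. The next lemma quantifies this. The relation between $\alpha$ and $\kappa$ is the one known for one-dimensional quasiminimizers of power type; see \cite{BB}.

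\begin{lem}\label{L3}
Let $\alpha>1/\theta_\kappa$. There are $c,C,t_1>0$ such that
$$\cE(r)\ge cr^\alpha m-C,\qquad 0<r\le T\wedge1,$$
for all $S$. The constants are uniform in $x$ and $T\in[t/2,t]$ in the finite horizon case, and in $T\ge t_1$ in the stationary case.
\end{lem}

\begin{proof}
(a) Let $\eta\le r$ and $r+\eta\le T$. Start $\tilde X$ from $X_{T-r-\eta}$ and use zero control until time $T-r$. Then continue as in Lemma \ref{L2}(2) with $a=1$. By (\ref{opt}) and both parts of Lemma \ref{L2},
$$\cE(r+\eta)\le C\Big\{\cE(r)+\frac\eta r\,\cE(r+\eta)\Big\},$$
where $C\ge1$ depends only on an upper bound for $T$. For $\eta\le r/(2C)$ this gives $\cE(r+\eta)\le2C\cE(r)$. By iteration, for each fixed $r_0\in(0,T]$,
\begin{equation}\label{crude}
\cE(r_0)\ge c\,\cE(T),
\end{equation}
with $c$ depending only on $r_0$ and on the upper bound for $T$.

(b) Write $\alpha=2\gamma-1$. The assumption on $\alpha$ means that $\gamma>\kappa+\sqrt{\kappa^2-\kappa}$, so $\kappa\alpha/\gamma^2<1$. Fix $r_0$ so small that $\kappa\Lambda(r_0)^2\alpha/\gamma^2<1$ and $r_0\le T$ for all horizons considered. Put
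$$g(\tau)=\|v_{T-\tau}\|_2,\qquad G(\tau)=\int_0^\tau g,\qquad I(\tau)=\int_0^\tau g^2 .$$
For $r\le r_0$ apply Lemma \ref{L2}(2) on $[T-r,T]$, with $y=X_{T-r}$ and $a=1/\gamma$. At time $T-\tau$ the new control has norm at most $\Lambda(r_0)(g(\tau)/\gamma+w(\tau))$, where
$$w(\tau)=\Big(1-\frac1\gamma\Big)\int_\tau^r\frac{g(q)}q\dd q.$$
Integration by parts gives
$$\int_0^rw^2=2\Big(1-\frac1\gamma\Big)\int_0^rwg,\qquad 2\int_0^rwg=\Big(1-\frac1\gamma\Big)\Big\{\frac{G(r)^2}r+\int_0^r\frac{G(\tau)^2}{\tau^2}\dd\tau\Big\}.$$
Hence (\ref{opt}) implies
\begin{equation}\label{qm}
I(r)\le\kappa\Lambda(r_0)^2\Big[\frac{I(r)}{\gamma^2}+\Big(1-\frac1\gamma\Big)\Big\{\frac{G(r)^2}r+\int_0^r\frac{G(\tau)^2}{\tau^2}\dd\tau\Big\}\Big].
\end{equation}

Assume that $I(r_0)>0$ and let $0<\ve\le r_0$. Let $M$ be the maximum of $I(\tau)/(\tau+\ve)^\alpha$ over $[0,r_0]$, and choose $r$ to be a point where it is attained. By the Schwarz inequality and an integration by parts,
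$$G(\tau)^2\le\frac{(\tau+\ve)^\gamma}\gamma\int_0^\tau g(q)^2(q+\ve)^{1-\gamma}\dd q\le\frac{M\alpha}{\gamma^2}(\tau+\ve)^{2\gamma},\qquad\tau\le r_0.$$
Suppose that $r>\ve$ and put $r'=\sqrt{r\ve}$. Using $I(r)=M(r+\ve)^\alpha$, and Hardy's inequality on $[0,r']$, we get
$$\frac{G(r)^2}r\le\Big(1+\frac\ve r\Big)\frac{\alpha I(r)}{\gamma^2},\qquad
\int_0^r\frac{G^2}{\tau^2}\dd\tau\le\Big\{4\Big(\frac{r'+\ve}{r+\ve}\Big)^\alpha+\Big(1+\frac\ve{r'}\Big)^2\frac1{\gamma^2}\Big\}I(r).$$
So the square bracket in (\ref{qm}) is at most $(\alpha/\gamma^2+o(1))I(r)$, where $o(1)$ depends only on $\gamma$ and $r/\ve$ and tends to $0$ as $r/\ve\to\infty$. By the choice of $r_0$, this forces $r\le C_2\ve$ for a constant $C_2\ge1$.

Since $I(r)\ge M\ve^\alpha\ge(\ve/2r_0)^\alpha I(r_0)$, we may take $\ve=\tau/C_2$ and use the monotonicity of $I$ to conclude that
\begin{equation}\label{sharp}
\cE(\tau)\ge c\tau^\alpha\cE(r_0),\qquad 0<\tau\le r_0 .
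\end{equation}

(c) In the finite horizon case $\cE(T)=m$, so the lemma follows from (\ref{crude}) and (\ref{sharp}).

In the stationary case let $T\ge2$ and $y\in\HH$. Start $\tilde X$ from $y$ at time $0$, use zero control until time $T-1$, and continue as in Lemma \ref{L2}(2) with $a=1$. Lemma \ref{L1}, (\ref{mom}) and (\ref{X0}) give
$$-\log P_T1_S(y)\le C\big\{\e^{-2\lambda_1T}(1+m)+1+|y|^2+\cE(T)\big\},$$
with $C$ independent of $T$. By Jensen's inequality, the $\mu$-integral of the left side is at least $m$. For a sufficiently large $T=t_1$ we therefore have $m\le C(1+\cE(t_1))$. Combining this with (\ref{crude}) for $T=t_1$ and with (\ref{sharp}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}$(1)$ and $(2)$]
Choose $\alpha>1/\theta_\kappa$ with $1/\alpha\ge\theta$. For $r\le T\wedge1$, let $\tilde X$ have zero control on $[T-r,T]$. By Lemma \ref{L2}(1), $\|\tilde X_T-X_T\|_2^2\le C_3r\cE(r)$. With $\tau=2C_3r$, the right side of (\ref{comp}) is at most $m-\frac12\cE(r)$.

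By Lemma \ref{L3}, the measures $\mu$ and $P_T(x,\cdot)$, $T\in[t/2,t]$, thus have property $\mathrm E(\alpha)$, with constants independent of $x$. Proposition \ref{P} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The Poincar\'e inequality is the case $\theta=0$ of Theorem \ref{T1}(2). Next, put
$$\mathcal D_r(f)=\Var_\mu(f)-\Var_\mu(P_rf)=\frac12\iiint(f(y)-f(z))^2P_r(x,\mathrm dy)P_r(x,\mathrm dz)\mu(\mathrm dx).$$
This is nondecreasing in $r$. The proof of (\ref{lev}) is valid for bounded Borel $f$, and gives $p_{k+1}-\ve p_k\le16\mathcal D_{r_*}(f_k)$. Multiply by $4^k$, sum over $k$, and use
$$\sum_k4^k(f_k(y)-f_k(z))^2\le4(f(y)-f(z))^2.$$
Doing the same for $-f$, we obtain $\Var_\mu(f)\le C\mathcal D_{r_*}(f)$. Thus $P_{r_*}$ is a strict contraction on the centered functions in $L^2(\mu)$.
\end{proof}

\section{Application to white noise driven SPDEs}

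Let $\TT=\R/\mathbb Z$. Consider the system
\begin{equation}\label{SHE}
\partial_tu=\Delta u-u+b(u)+\sigma(u)\dot W,\qquad u(t,\xi)\in\R^d,\ \xi\in\TT,
\end{equation}
where $\dot W$ is an $\R^d$-valued space-time white noise. We assume that $b:\R^d\to\R^d$ is bounded and Lipschitz, that $\sigma:\R^d\to\R^{d\times d}$ is Lipschitz, and that $\ul\le\sigma\sigma^*\le\ol$.

This is (\ref{E}) on $\HH=L^2(\TT;\R^d)$ with $A=\Delta-1$. Conditions {\bf(A1)}--{\bf(A3)} are clear. The kernel of $T_t$ has squared $L^2$-norm at most $Ct^{-1/2}$, so {\bf(A4)} holds with $K(t)=Ct^{-1/2}$. Thus Theorem \ref{T1}(1), (2) and Corollary \ref{C1} apply.

\begin{thm}\label{T4}
\begin{enumerate}
\item[$(1)$] Suppose that there are $C>0$ and $\delta\in(0,1]$ such that, for all $z\in\R^d$ and $\rho\in[\frac12,1]$,
\begin{gather}
|b(\rho z)-b(z)|+\|\sigma(\rho z)-\sigma(z)\|\le C(1-\rho),\label{S1}\\
(\sigma\sigma^*)(\rho z)\ge\rho^{2-\delta}(\sigma\sigma^*)(z).\label{S2}
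\end{gather}
Then $\mu$ satisfies the log-Sobolev inequality $(\ref{LSI})$. So does $P_t(x,\cdot)$ for all $t>0$ and $x\in\HH$, with a constant depending on $t$ and $|x|$.
\item[$(2)$] Let $d=2$ and $b=0$. Let $\eta>0$, $n\ge1$, and let $\omega$ be a positive function on $[0,\infty)$ tending to infinity. There is a smooth real function $\sigma_0$ on $\R^2$ with
$$\|\sigma_0-1\|_{C_b^n}\le\eta,\qquad\lim_{|z|\to\infty}\sigma_0(z)=1,\qquad|z||\nabla\sigma_0(z)|\le\omega(|z|),$$
such that for $\sigma=\sigma_0\,\mathrm{Id}$ the invariant measure of $(\ref{SHE})$ does not satisfy $(\ref{LSI})$.
\end{enumerate}
\end{thm}

For $d=1$, condition (\ref{scalar}) implies (\ref{S1}) and (\ref{S2}). Assertion (2) implies Theorem \ref{T1}(3). For $b=0$ and $\sigma=\sigma_0\,\mathrm{Id}$, assertion (1) applies when $\sup_z|z||\nabla\sigma_0(z)|/\sigma_0(z)<1$. So $|z|^{-1}$ is the borderline rate of decay for $\nabla\sigma_0$.

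\subsection{Proof of the log-Sobolev inequality}

By Proposition \ref{P} it suffices to verify $\mathrm E(1)$. We keep the notation of Section 3, and we shall apply (\ref{comp}) with $r=T$ to a dilation of the conditioned path. Write $[\![e]\!]^2=\int_0^T\|e_q\|_2^2\dd q$.

Fix a small $\ve>0$. Constants $C$ and $c_1$ below do not depend on $\ve$, on $S$ or on $x$, nor on $T$ in the stationary case. Constants $C_\ve$ may depend on $\ve$ and $|x|$.

(a) \emph{Two bounds on the control.} Lemma \ref{L3} gives
\begin{equation}\label{half}
\cE(T/2)\ge c_1m-C,
\end{equation}
where $T\ge t_1\vee2$ in the stationary case. Next, $\log D_0\le m$ and $\Q(D_0<\e^{-q})\le\e^{-q}$ for $q>0$. So (\ref{Fol}) and $\cE(T)\le m$ give
\begin{equation}\label{sec}
\Big\|\int_0^T|h_q|^2\dd q\Big\|_2\le C(1+m).
\end{equation}

(b) \emph{A cut-off in time.} We choose a Lipschitz function $\chi:[0,T]\to[0,1]$ with $\chi(0)=0$, $\chi\ge\frac12$ on $[T/2,T]$, and
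\begin{equation}\label{chi}
[\![\chi'X]\!]\le\ve\sqrt m+C_\ve .
\end{equation}
In the stationary case, (\ref{mom}) and (\ref{X0}) give $[\![X]\!]^2\le C(m+T)$. We take $\chi(q)=q/T$ and fix a large $T$ depending on $\ve$.

In the finite horizon case, we take $\chi'(q)=1_{[q_0^2,q_0]}(q)/(q\log(1/q_0))$ with a small $q_0<t/4$. Since $\|X_q\|_2\le|x|+C+\int_0^q\|v\|_2$, Hardy's inequality gives (\ref{chi}) once $q_0$ is small enough.

(c) \emph{The dilated path.} For $s\in(0,\frac12]$ put $\rho=1-s\chi$. For $\beta\ge1$ let $Y$ solve
$$\mathrm dY=(A-\beta)Y\dd q+\{\sigma(\rho X+Y)-\rho\sigma(X)\}\dd W^\Q,\qquad Y_0=0.$$
Then $\tilde X=\rho X+Y$ is a controlled solution with $\tilde X_0=X_0$. Its control is
$$\tilde v=\rho v+e,\qquad e=-s\chi'X-\beta Y+\rho b(X)-b(\tilde X).$$

By (\ref{S1}), the noise coefficient of $Y$ is bounded pointwise by $C(s+|Y(q,\xi)|)$. Expansion in Fourier series shows that the space-time $L^2$-norm of the kernel of $\e^{q(A-\beta)}$ is at most $C\beta^{-1/4}$. It also shows that increments of this kernel have $L^2$-norm at most $C(|q-q'|^{1/4}+|\xi-\xi'|^{1/2})$, uniformly in $\beta$.

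Fix $p>12$. By the Burkholder inequality, the finite quantity $M_p=\sup_{q,\xi}\|Y(q,\xi)\|_{L^p(\Q)}$ satisfies $M_p\le C\beta^{-1/4}(s+M_p)$. So $M_p\le C\beta^{-1/4}s$ for large $\beta$. Taking the geometric mean of this bound and the bound on increments gives
$$\|Y(q,\xi)-Y(q',\xi')\|_{L^p(\Q)}\le Cs\beta^{-1/8}\big(|q-q'|^{1/8}+|\xi-\xi'|^{1/4}\big).$$
By Kolmogorov's criterion we can fix $\beta$, depending on $\ve$ but not on $s$, so that
\begin{equation}\label{Y}
\|Y^*\|_2\le\ve s,\qquad Y^*:=\sup_{q\le T,\ \xi\in\TT}|Y(q,\xi)|.
\end{equation}
Together with (\ref{S1}) and (\ref{chi}), this gives $[\![e]\!]\le s(\ve\sqrt m+C_\ve)$.

(d) \emph{The cost.} The map $(\sigma\sigma^*)^{-1}$ is Lipschitz. So (\ref{S2}) gives, at each point $(q,\xi)$,
$$|\sigma(\tilde X)^{-1}\rho v|^2\le|\sigma(\rho X)^{-1}\rho v|^2+CY^*|h|^2\le(\rho^\delta+CY^*)|h|^2 .$$
Moreover $\rho^\delta\le1-\delta s\chi$ and $[\![v]\!]\le C\sqrt m$. Using (\ref{half}), (\ref{sec}) and (\ref{Y}), we obtain
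\begin{align*}
\tilde J&\le\cE(T)-\frac{\delta s}2\cE(T/2)+C\ve s(1+m)+C\big(\sqrt m\,[\![e]\!]+[\![e]\!]^2\big)\\
&\le\cE(T)-\Big(\frac{\delta c_1}2-C\ve\Big)sm+C_\ve .
\end{align*}
Also, by (\ref{mom}), (\ref{X0}) and (\ref{Y}),
$$\|\tilde X_T-X_T\|_2^2\le s^2(Cm+C_\ve).$$
For $\tau\le1$ take $s=\ve\tau$. Then (\ref{comp}) becomes
$$-\log\int\e^{-\dist(y,S)^2/\tau}\,\nu(\mathrm dy)\le m-\Big(\frac{\delta c_1}2-C\ve\Big)\ve\tau m+C_\ve .$$
For small $\ve$ this is $\mathrm E(1)$. \qed

\subsection{Proof of the counterexample}

For $\sigma=\mathrm{Id}$, the cheapest way to reach a distant constant state is to move radially outwards. We change $\sigma$ slightly so that the cheapest path turns slowly, over many small scales, and arrives almost along the inward drift. The endpoint is then very unlikely although the final control is very small, and this contradicts (\ref{LSI}).

(a) \emph{A curve and a bump.} Identify $\R^2$ with $\mathbb C$, and denote the Euclidean product by a dot. Fix $\delta\in(0,\frac1{10}]$ and a smooth function $\vartheta:\R\to[\delta,\pi]$ equal to $\delta$ on $(-\infty,-2]$ and to $\pi$ on $[-1,\infty)$. For small $\ve>0$ put
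$$\Theta(\varrho)=\vartheta(\ve\log\varrho),\qquad r=\e^{-2/\ve}.$$
Run through the curve $y=1+\varrho\e^{i\Theta(\varrho)}$, with $\varrho$ decreasing from $1$ to $0$, at speed $|\dot y|=|y|$. Let $t=0$ correspond to $\varrho=r$. With $D=\varrho\,\partial_\varrho$ we have
$$\dot y=-|y|\,\e^{i\Theta}\frac{1+iD\Theta}{|1+iD\Theta|},\qquad\frac{\mathrm d}{\mathrm dt}=-\frac{|y|}{\varrho\,|1+iD\Theta|}\,D .$$
Put $p=\dot y+y$. For $\varrho\ge\e^{-1/\ve}$ the curve is a real segment on which $\dot y=y$, so that $p=2y$ and $\dot p=p$.

For $\varrho\le\e^{-1/\ve}$, both $\varrho$ and all $D^j\Theta$ with $j\ge1$ are $O(\ve)$. Here the constants in $O(\cdot)$ may depend on $\delta$. In this region, therefore, $p=1-\e^{i\Theta}+O(\ve)$, and $\varrho(\dot p-p)=\varrho(\ddot y-y)$ is $O(\ve)$ together with its $D$-derivatives.

Hence, for small $\ve$, we have $|p|\ge\delta/2$ in this region. Also $|\dot\varrho|\ge\frac14$ when $\varrho\le\frac12$. So for $t\le0$, with an absolute constant $C$,
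\begin{equation}\label{curve}
\begin{gathered}
|y|\le\frac54,\qquad|p|\le2|y|\le C\e^t,\qquad\frac1\varrho\le2+\frac4{r+|t|},\\
|p(0)|\le2\delta,\qquad\frac12\int_{-\infty}^0|p|^2\dd t\ge\frac12 .
\end{gathered}
\end{equation}
The last bound comes from the straight part of the curve alone.

Let $\zeta$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Define
$$g(\varrho)=\frac{2\varrho}{|p|^2}(\dot p-p)\cdot(i\e^{i\Theta}),\qquad
\psi(1+\varrho\e^{i\phi})=\zeta(\varrho/r)\,g(\varrho)\sin(\phi-\Theta(\varrho)),$$
with $g=0$ for $\varrho\ge\e^{-1/\ve}$. Then $\psi$ is smooth, is supported in $\{|z-1|\le\frac14\}$, and vanishes on the curve.

Because $|\dot y|=|y|$, the vector $\dot p-p=\ddot y-y$ is normal to the curve. So is $\nabla\psi(y)$, and for $t\le0$ its component along $i\e^{i\Theta}$ is $g/\varrho$. A normal vector is determined by this component. Therefore
\begin{equation}\label{EL}
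\tfrac12|p|^2\nabla\psi(y)=\dot p-p,\qquad t\le0 .
\end{equation}

Moreover $|\nabla^j\psi(z)|=O(\ve)|z-1|^{-j}$ for $j=0,1,2$. Given $\eta'>0$, we can thus fix $\ve$ so that, for $t\le0$ and $w\in\R^2$,
\begin{equation}\label{Tay}
|\psi|\le\eta',\qquad|\psi(y+w)|\le\frac{\eta'|w|}\varrho,\qquad|\psi(y+w)-\nabla\psi(y)\cdot w|\le\frac{\eta'|w|^2}{\varrho^2}.
\end{equation}
Indeed, Taylor's formula applies when $|w|\le\varrho/2$, and the bounds on $\psi$ and $\nabla\psi(y)$ suffice otherwise.

(b) \emph{The coefficient.} We may assume that $\eta$ is smaller than an absolute constant, to be fixed below. Carry out (a) with $\delta=1/(10k)$ and $\eta'=\eta/(2k)$, and call the resulting function $\psi_k$. Set
$$\ell(z)=1+\sum_{k\ge1}\psi_k(z/R_k),\qquad\sigma_0=\ell^{-1/2},$$
where $R_0=1$ and the radii $R_k\ge4R_{k-1}$ are chosen inductively. The summands have disjoint supports. If the $R_k$ grow fast enough, then $\sigma_0$ has the properties listed in the theorem. The cost of a control $v$ is now $\frac12\E\iint\ell(u)|v|^2\dd\xi\dd t$.

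Fix $k$, write $R=R_k$, and let $y,p,\varrho,r,\delta,\psi$ be the objects of the $k$-th construction. Below, $C$ is an absolute constant. The constant $C_k$ may depend on $k$ and $R_{k-1}$, but not on $R_j$ for $j\ge k$.

Regard $x=Ry$ and $V=Rp$ as constant functions on $\TT$, so that $\dot x=Ax+V$. Put
$$\mathcal S=\frac12\int_{-\infty}^0|V|^2\dd t\ge\frac{R^2}2,\qquad F(s)=-\log\int_\HH\e^{-s|u-x(0)|^2}\mu(\mathrm du).$$
We claim that, for $s=1/r$,
\begin{equation}\label{FF}
F(s)\le\mathcal S+C_kR,\qquad F(s/2)\ge\mathcal S-\frac{8\delta^2R^2}s-C_kR .
\end{equation}

(c) \emph{Proof of $(\ref{FF})$.} Let $u$ be a solution on $[-T,0]$ with $u_{-T}=x(-T)$, and write its control as $V+U$. Then $u=x+w$ with $w=Z+N$, where
$$Z_t=\int_{-T}^tT_{t-q}U_q\dd q,\qquad N_t=\int_{-T}^tT_{t-q}\sigma(u_q)\dd W_q .$$
We have $\E N_t=0$ and $\E|N_t|^2\le C$. At each point $(t,\xi)$,
$$\tfrac12\ell(u)|V+U|^2=\tfrac12|V|^2+V\cdot U+\tfrac12\ell(u)|U|^2+(\ell(u)-1)\big(\tfrac12|V|^2+V\cdot U\big).$$
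Write $\ell(u)-1=\psi(y+w/R)+\psi^\circ(u)$, where $\psi^\circ$ collects the other bumps. By (\ref{EL}) and (\ref{Tay}),
$$\Big|\psi(y+w/R)\big(\tfrac12|V|^2+V\cdot U\big)-(\dot V-V)\cdot w\Big|\le C\eta\Big(\frac{|p|^2|w|^2}{\varrho^2}+|U|^2\Big).$$
If $\psi^\circ(u)\ne0$, then $|u|\ge3R$ or $|u|\le2R_{k-1}$. In both cases $|V|\le2|x|\le2|w|+4R_{k-1}$, which implies
$$|V|^2\le4|Z|^2+|V|(4|N|+8R_{k-1}).$$
Since $|\psi^\circ|\le\eta$ and $r\le\varrho\le1$, we conclude that
\begin{equation}\label{exp}
\begin{split}
\Big|\tfrac12\ell(u)|V+U|^2&-\tfrac12|V|^2-V\cdot U-(\dot V-V)\cdot w-\tfrac12|U|^2\Big|\\
&\le C\eta\Big(|U|^2+\frac{|Z|^2}{\varrho^2}\Big)+\frac{C|p|^2|N|^2}{r^2}+C|V|(|N|+R_{k-1}).
\end{split}
\end{equation}

We integrate this over $[-T,0]\times\TT$ and take expectations. By (\ref{curve}), the last two terms contribute at most $C_kR$, uniformly in $T$. The term $(\dot V-V)\cdot N$ has mean zero. Since $AV=-V$,
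$$\int_{-T}^0\{\langle V,U\rangle+\langle\dot V-V,Z\rangle\}\dd t=\langle V(0),Z_0\rangle .$$
From $\dot Z-AZ=U$, $Z_{-T}=0$ and $A\le-1$ we get $\int(|\dot Z|^2+|Z|^2)\dd t\le\int|U|^2\dd t$. Now $|Z_t|\le|Z_0|+\int_t^0|\dot Z|$, so (\ref{curve}) and Hardy's inequality give
$$\int_{-T}^0\frac{|Z_t|^2}{\varrho^2}\dd t\le C\int_{-T}^0|U_t|^2\dd t+\frac{C|Z_0|^2}r .$$

Let $\mathcal S_T=\frac12\int_{-T}^0|V|^2\dd t$, and let $J$ be the cost of $V+U$. If $\eta$ is below an absolute constant, the estimates above give
$$J\ge\mathcal S_T+\E\Big[\langle V(0),Z_0\rangle-\frac s8|Z_0|^2\Big]-C_kR .$$
Since $|w_0|^2\ge\frac12|Z_0|^2-|N_0|^2$ and $|V(0)|\le2\delta R$, it follows that
\begin{equation}\label{low}
J+\frac s2\E|u_0-x(0)|^2\ge\mathcal S_T-\frac{2|V(0)|^2}s-C_kR\ge\mathcal S_T-\frac{8\delta^2R^2}s-C_kR .
\end{equation}
For $U=0$ we have $Z=0$, and (\ref{exp}) gives
\begin{equation}\label{up}
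J+s\E|u_0-x(0)|^2\le\mathcal S_T+C_kR .
\end{equation}

Let $F_T$ be defined as $F$, with $P_T(x(-T),\cdot)$ in place of $\mu$. By Lemma \ref{L1}, $F_T(s)$ is at most the left side of (\ref{up}). Next apply F\"ollmer's construction to the density proportional to $\exp(-\frac s2|u_0-x(0)|^2)$. It produces a control of finite cost for which the left side of (\ref{low}) equals $F_T(s/2)$.

Finally, $x(-T)\to0$ as $T\to\infty$. So $P_T(x(-T),\cdot)\to\mu$ in total variation, by (\ref{LH}) and (\ref{Doob}). Letting $T\to\infty$ proves (\ref{FF}).

(d) \emph{The test function.} Let $f(u)=\exp\{\frac12F(s)-\frac s2|u-x(0)|^2\}$. Then $f\in C_b^1(\HH)$, $\mu(f^2)=1$, and
$$\mu(|\nabla f|^2)=s^2F'(s),\qquad\Ent_\mu(f^2)=F(s)-sF'(s).$$
The function $F$ is increasing and concave. So (\ref{FF}) gives
$$s^2F'(s)\le2s\{F(s)-F(s/2)\}\le16\delta^2R^2+C_kR .$$
Since $s\ge1$ and $\delta\le\frac1{10}$, it also gives
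$$\Ent_\mu(f^2)\ge F(s/2)-sF'(s)\ge\Big(\frac12-24\delta^2\Big)R^2-C_kR\ge\frac{R^2}4-C_kR .$$
As $C_k$ does not depend on $R_k,R_{k+1},\dots$, we may choose each $R_k$ so large that
$$\frac{\Ent_\mu(f^2)}{\mu(|\nabla f|^2)}\ge\frac{R^2/5}{20\delta^2R^2}=k^2 .$$
This holds for every $k$, so (\ref{LSI}) fails. \qed

\medskip

The same proof, with $\HH=\R^2$ and $A=-\mathrm{Id}$, shows that the invariant measure of the planar diffusion $\mathrm dX_t=-X_t\dd t+\sigma_0(X_t)\dd W_t$ does not satisfy the log-Sobolev inequality.

\end{document}
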